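\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tilG}{\tilde{G}}
\newcommand{\tilH}{\tilde{H}}
\newcommand{\tilB}{\tilde{B}}
\newcommand{\tilP}{\tilde{P}}
\newcommand{\tilQ}{\tilde{Q}}

\begin{document}

\title[The multiplicative formula via Fubini's theorem]{The multiplicative formula for Schubert structure constants via Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P\subseteq Q$ be parabolic subgroups of a complex semisimple group $G$. Richmond and Ressayre showed that, under a condition on codimensions, a Schubert structure constant of $G/P$ is the product of a structure constant of $G/Q$ and one of $Q/P$. We deduce this formula from Fubini's theorem and a short induction, with no general position argument. The same proof gives the formula in branching Schubert calculus. We also include a proof of the companion result on Levi-movability.
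\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex semisimple algebraic group $G$ and subgroups $H\subseteq B\subseteq P\subseteq Q$, where $H$ is a maximal torus, $B$ is a Borel subgroup, and $P,Q$ are parabolic. The projection
$$\pi:G/P\rightarrow G/Q$$
is a fiber bundle with fiber $Q/P$. Our purpose is to give a short proof of a formula which relates Schubert calculus on these three spaces.

Write $W_P\subseteq W_Q\subseteq W$ for the Weyl groups of $P$, $Q$ and $G$, and $W^P$, $W^Q$ for the sets of shortest representatives of $W/W_P$, $W/W_Q$. Each $w\in W^P$ factors uniquely as $w=uv$ with $u\in W^Q$ and $v\in W^P\cap W_Q$. The three elements index Schubert cells
$$X_w=BwP/P\subseteq G/P,\quad X_u=BuQ/Q\subseteq G/Q,\quad X_v=BvP/P\subseteq Q/P,$$
whose closures have classes $[X_w]\in H^*(G/P)$, $[X_u]\in H^*(G/Q)$ and $[X_v]\in H^*(Q/P)$. As in \cite{Ri12}, the letter in the subscript indicates the space, and $X_{uv}$ always means $X_w$. The result we prove is \cite[Theorem 1.1]{Ri12}.

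\begin{theorem}\label{Thm1}
Let $s\geq 2$ and let $w_k=u_kv_k\in W^P$, for $1\leq k\leq s$, be factored as above. Suppose that
\begin{equation}\label{codim}
\sum_{k=1}^s\codim X_{w_k}=\dim G/P\quad\text{and}\quad\sum_{k=1}^s\codim X_{u_k}=\dim G/Q.
\end{equation}
Then the integers determined by
$$\prod_{k=1}^s[X_{w_k}]=c_w[pt],\quad \prod_{k=1}^s[X_{u_k}]=c_u[pt],\quad \prod_{k=1}^s[X_{v_k}]=c_v[pt]$$
satisfy $c_w=c_u\cdot c_v$.
\end{theorem}

The proof rests on one observation. An orbit in $G/P$ of a subgroup of $G$ is a fiber bundle over its image in $G/Q$, so integrals over it can be computed by Fubini's theorem. We apply this first to the Schubert cells, and then to the orbit over which we wish to integrate. For Theorem \ref{Thm1}, that orbit is the diagonal in $(G/P)^s$. The whole argument is in Section \ref{sec:main}, and it uses only the textbook facts recalled in Section \ref{sec:prelim}.

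\smallskip

The formula was found independently by Richmond \cite{Ri12} and Ressayre \cite{Re08}, after Richmond's work in type A \cite{Ri09}. Both proofs use Kleiman's transversality theorem to turn the structure constants into counts of points. Richmond then constructs an incidence variety to show that the translates can be made generic in all the relevant fibers at once. Knutson and Purbhoo sketch this count for Levi-movable triples in type A \cite{KP11}. Ressayre views the counts as degrees of morphisms to products of flag varieties, and compares the degrees by means of a Bia{\l}ynicki-Birula bundle. The proof below needs no transversality, no parameter space of translates, and no separate treatment of vanishing constants.

\smallskip

The ingredients of our proof are not new. Lemma \ref{Fubini} is a form of the projection formula for integration along fibers. The classes in \eqref{triangular} form the Leray--Hirsch basis. For $P=B$, this basis and its triangularity are studied by Drellich and Tymoczko \cite{DT14} and by Douglass and Zhong \cite{DZ20}; see also Reiner, Woo and Yong \cite[Lemma 2.2]{RWY11}. Our induction runs along the Leray filtration, whose graded ring and quantum analogue are discussed by Leung and Li \cite{LL10}. Differential forms were applied to the Belkale--Kumar product by Ressayre \cite{Re18}. We use none of these results, nor the Leray--Hirsch theorem. Our contribution is the short route from Fubini's theorem to the product formula.

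\subsection{Levi-movability}

Belkale and Kumar \cite{BK06} introduced an important class of tuples for which \eqref{codim} holds. Denote by $L_P\subseteq L_Q$ the Levi subgroups of $P$ and $Q$ which contain $H$.

\begin{definition}
A tuple $(w_1,\ldots,w_s)\in(W^P)^s$ is $L_P$-movable if the codimensions of the $X_{w_k}$ add up to $\dim G/P$ and the varieties $l_kw_k^{-1}X_{w_k}$ meet transversally at $eP$ for generic $l_1,\ldots,l_s\in L_P$.
\end{definition}

The definition applies equally to $G/Q$ and to $Q/P=L_Q/(L_Q\cap P)$. In the last case the Levi subgroup is $L_{L_Q\cap P}=L_P$.

\begin{theorem}[\cite{Ri12,Re08}]\label{Thm2}
If $(w_1,\ldots,w_s)$ is $L_P$-movable, then $(u_1,\ldots,u_s)$ is $L_Q$-movable and $(v_1,\ldots,v_s)$ is $L_{L_Q\cap P}$-movable.
\end{theorem}

This result is not needed for Theorem \ref{Thm1}. For completeness, we prove it in Section \ref{sec:levi} by a variant of Ressayre's weight space argument \cite{Re08}.

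\subsection{Generalizations to branching Schubert calculus}

Let $\tilG\subseteq G$ be a connected semisimple subgroup for which $\tilH=H\cap\tilG$ is a maximal torus and $\tilB=B\cap\tilG$ is a Borel subgroup. Putting $\tilP=P\cap\tilG$ and $\tilQ=Q\cap\tilG$, we obtain embeddings
$$\phi:\tilG/\tilP\hookrightarrow G/P,\quad \phi_1:\tilG/\tilQ\hookrightarrow G/Q,\quad \phi_2:\tilQ/\tilP\hookrightarrow Q/P.$$
Our arguments also give the two branching theorems of \cite[Section 1.3]{Ri12}.

\begin{theorem}\label{Thm1b}
Suppose that $w=uv\in W^P$ satisfies $\codim X_w=\dim\tilG/\tilP$ and $\codim X_u=\dim\tilG/\tilQ$. Then the integers determined by
$$\phi^*[X_w]=c_w[pt],\quad\phi_1^*[X_u]=c_u[pt],\quad\phi_2^*[X_v]=c_v[pt]$$
satisfy $c_w=c_u\cdot c_v$.
\end{theorem}

The element $w$ is called \emph{$(L_P,\phi)$-movable} if, for generic $l\in L_P$, the tangent spaces of $\phi(\tilG/\tilP)$ and $lw^{-1}X_w$ at $eP$ are complementary in $T_{eP}(G/P)$. Write $\mathfrak Z$ for the center of $\Lie(L_Q)$.

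\begin{theorem}\label{Thm2b}
Suppose that some $\tau\in\Lie(\tilH)\cap\mathfrak Z$ has $\alpha(\tau)=0$ for the simple roots $\alpha$ of $L_{\tilQ}$ and $\alpha(\tau)>0$ for the other simple roots of $\tilG$. If $w=uv$ is $(L_P,\phi)$-movable, then $u$ is $(L_Q,\phi_1)$-movable and $v$ is $(L_{L_Q\cap P},\phi_2)$-movable.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We take cohomology with real coefficients, which does not affect the structure constants.

\subsection*{Weyl groups}
Let $R_P^+\subseteq R_Q^+\subseteq R^+$ be the positive roots of $L_P$, $L_Q$ and $G$, and let $\ell$ be the length function on $W$. An element $w\in W$ lies in $W^P$ exactly when $wR_P^+\subseteq R^+$ \cite[Sections 1.6 and 1.10]{Hu90}. The products $uv$ with $u\in W^Q$ and $v\in W^P\cap W_Q$ represent each coset of $W_P$ once. They lie in $W^P$ because $uvR_P^+\subseteq uR_Q^+\subseteq R^+$. This gives the factorization $w=uv$.

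\subsection*{Integration}
Let $Y$ be a smooth locally closed subvariety, of pure dimension $d$, of a smooth projective variety $M$. Every smooth $2d$-form on $M$ is absolutely integrable over $Y$. If the form is closed, with class $a$, then its integral is the value of $a$ on the fundamental class of $\bar Y$; see \cite{Le57} and \cite[Chapter 0, Sections 2 and 4]{GH78}. We denote this number by $\int_Ya$, and set $\int_Ya=0$ for classes of any other degree. A connected group acts trivially on cohomology, so for $M=G/P$ we have $\int_{gY}a=\int_Ya$ for all $g\in G$.

\subsection*{Schubert classes}
We refer to \cite{BGG73,FW04} for the following facts. The cells $X_w$ partition $G/P$, they have dimension $\ell(w)$, and their closures give a basis of homology. Let $\sigma_w\in H^{2\ell(w)}(G/P)$ be the dual basis. Thus the coefficient of $\sigma_w$ in a class $a$ is $\int_{X_w}a$. Define $\sigma_u\in H^{2\ell(u)}(G/Q)$ in the same way.

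The unipotent radical of $Q$ acts trivially on $Q/P$, so the cells $X_v$ are the orbits of $B_Q=B\cap L_Q$ on $Q/P$. They are also cells of $G/P$, and hence the classes $\sigma_v\in H^*(G/P)$ restrict to the dual basis for $Q/P$.

Let $w_0$, $w_{0,Q}$, $w_{0,P}$ be the longest elements of $W$, $W_Q$, $W_P$. Poincar\'e duality on the three spaces takes the form
\begin{equation}\label{duality}
[X_w]=\sigma_{w^\vee},\qquad [X_u]=\sigma_{u^\vee},\qquad [X_v]=\sigma_{v^\vee}|_{Q/P},
\end{equation}
where $w^\vee=w_0ww_{0,P}\in W^P$, $u^\vee=w_0uw_{0,Q}\in W^Q$ and $v^\vee=w_{0,Q}vw_{0,P}\in W^P\cap W_Q$. Since $w_{0,Q}^2=e$, we have $(uv)^\vee=u^\vee v^\vee$.

\section{Structure coefficients and integration}\label{sec:main}

By an \emph{orbit} we mean an orbit $Z\subseteq G/P$ of a closed connected algebraic subgroup $S\subseteq G$. We say that $Z$ has \emph{base} $Z_1\subseteq G/Q$ and \emph{fiber} $Z_2\subseteq Q/P$ if $Z_1=\pi(Z)$ and one fiber of $Z\rightarrow Z_1$ is a $G$-translate of $Z_2$. The map $Z\rightarrow Z_1$ is an equivariant map between homogeneous spaces of $S$. It is therefore a holomorphic fiber bundle, and all of its fibers are translates of $Z_2$.

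\begin{lemma}\label{cells}
We have $X_{uv}\cap uQ/P=uX_v$. Thus $X_{uv}$ is an orbit with base $X_u$ and fiber $X_v$.
\end{lemma}

\begin{proof}
From $uR_Q^+\subseteq R^+$ we get $uB_Qu^{-1}\subseteq B$, and so $uX_v=uB_QvP/P\subseteq X_{uv}$. As $v$ varies, the sets $uX_v$ cover $uQ/P$, while the cells $X_{uv}$ are disjoint. The equality follows. Finally, $\pi(X_{uv})=BuvQ/Q=X_u$.
\end{proof}

\begin{lemma}\label{Fubini}
Let $Z$ be an orbit with base $Z_1$ and fiber $Z_2$. If $a\in H^{2p}(G/Q)$ with $p\geq\dim Z_1$, and $b\in H^*(G/P)$, then
$$\int_Z\pi^*a\cdot b=\int_{Z_1}a\,\int_{Z_2}b.$$
\end{lemma}

\begin{proof}
We may assume that $b$ is homogeneous. Represent $a$ and $b$ by closed forms $\omega$ and $\eta$. If $p>\dim Z_1$, then $\omega$ restricts to zero on $Z_1$ and both sides vanish. If $p=\dim Z_1$, then both sides vanish unless $b$ has degree $2\dim Z_2$. In that case, Fubini's theorem for the bundle $Z\rightarrow Z_1$ gives
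$$\int_Z\pi^*\omega\wedge\eta=\int_{y\in Z_1}\Big(\int_{Z\cap\pi^{-1}(y)}\eta\Big)\,\omega.$$
Every fiber is a translate of $Z_2$, so the inner integral is the constant $\int_{Z_2}b$.
\end{proof}

\begin{proposition}\label{key}
Let $Z$ be an orbit with base $Z_1$ and fiber $Z_2$. If $\ell(u)\geq\dim Z_1$, then for every $v$,
$$\int_Z\sigma_{uv}=\int_{Z_1}\sigma_u\,\int_{Z_2}\sigma_v.$$
\end{proposition}

\begin{proof}
The coefficient of $\sigma_{u'v'}$ in $\pi^*\sigma_u\cdot\sigma_v$ is the integral of this product over $X_{u'v'}$. When $\ell(u')\leq\ell(u)$, Lemmas \ref{cells} and \ref{Fubini} show that it equals $\int_{X_{u'}}\sigma_u\int_{X_{v'}}\sigma_v=\delta_{u,u'}\,\delta_{v,v'}$. Hence, for some numbers $m_{u',v'}$,
\begin{equation}\label{triangular}
\pi^*\sigma_u\cdot\sigma_v=\sigma_{uv}+\sum_{\ell(u')>\ell(u)}\ \sum_{v'}m_{u',v'}\,\sigma_{u'v'}.
\end{equation}
We now use descending induction on $\ell(u)$; the sum is empty when $\ell(u)$ is maximal. For each term of the sum we have $\ell(u')>\dim Z_1$, so $\int_{Z_1}\sigma_{u'}=0$, and therefore $\int_Z\sigma_{u'v'}=0$ by induction. Integrating \eqref{triangular} over $Z$ and applying Lemma \ref{Fubini} to the left side completes the proof.
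\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Apply Proposition \ref{key} to $u^\vee$ and $v^\vee$. By \eqref{duality}, it states that
\begin{equation}\label{product}
\int_Z[X_{uv}]=\int_{Z_1}[X_u]\,\int_{Z_2}[X_v]\qquad\text{whenever }\codim X_u\geq\dim Z_1.
\end{equation}
We use \eqref{product} for the groups $P^s\subseteq Q^s\subseteq G^s$, with $u=(u_1,\ldots,u_s)$ and $v=(v_1,\ldots,v_s)$. Let $Z$ be the diagonal of $(G/P)^s$. It is an orbit of the diagonal copy of $G$, and its base and fiber are the diagonals of $(G/Q)^s$ and $(Q/P)^s$. By \eqref{codim}, we have $\codim X_u=\dim Z_1$. The class of $X_{uv}=X_{w_1}\times\cdots\times X_{w_s}$ restricts on the diagonal to $\prod_k[X_{w_k}]$, and likewise for $X_u$ and $X_v$. The three integrals in \eqref{product} are therefore $c_w$, $c_u$ and $c_v$. \hfill$\Box$

\section{Applications to Levi-movability}\label{sec:levi}

In this section $T$ denotes the tangent space at $eP$ or $eQ$, and German letters denote Lie algebras. The center $\mathfrak Z\subseteq\mathfrak h$ of $\mathfrak l_Q$ acts on $T(G/P)=\mathfrak g/\mathfrak p$ through the adjoint action.

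\begin{lemma}\label{split}
Let $Z=SP/P$ be an orbit through $eP$, with base $Z_1$ and fiber $Z_2=Z\cap Q/P$. Suppose there is $\tau\in\mathfrak s\cap\mathfrak Z$ whose kernel on $TZ$ lies in $T(Q/P)$. If $w=uv\in W^P$ and $l\in L_P$ satisfy $T(G/P)=TZ\oplus T(lw^{-1}X_w)$, then
$$T(G/Q)=TZ_1\oplus T(lv^{-1}u^{-1}X_u)\quad\text{and}\quad T(Q/P)=TZ_2\oplus T(lv^{-1}X_v).$$
\end{lemma}

\begin{proof}
Put $A=TZ$, $C=T(lw^{-1}X_w)$ and $K=T(Q/P)=\ker d\pi$. These are the images in $\mathfrak g/\mathfrak p$ of the subalgebras $\mathfrak s$, $\Ad(lw^{-1})\mathfrak b$ and $\mathfrak l_Q$. The first subalgebra contains $\tau$. So does the second, since $\tau\in\mathfrak h$ and $\Ad(l)\tau=\tau$. The third commutes with $\tau$. Thus $\tau$ preserves $A$ and $C$, and it kills $K$.

Write any $x\in K$ as $x=a+c$ with $a\in A$ and $c\in C$. Then $\tau a+\tau c=0$, which forces $\tau a=0$. By hypothesis $a\in K$, and so $c\in K$ as well. This shows that
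$$K=(A\cap K)\oplus(C\cap K),\quad\text{and hence}\quad T(G/Q)=d\pi(A)\oplus d\pi(C).$$
Since $Z\rightarrow Z_1$ is a fiber bundle, we have $d\pi(A)=TZ_1$ and $A\cap K=TZ_2$. By Lemma \ref{cells}, $lw^{-1}X_w$ is a fiber bundle over $lv^{-1}u^{-1}X_u$, and its fiber over $eQ$ is $lv^{-1}X_v$. This identifies $d\pi(C)$ and $C\cap K$ in the same way.
\end{proof}

Complementarity of tangent spaces is a Zariski open condition on $l$, and Levi subgroups are irreducible. To check movability, it is therefore enough to find one suitable element of the Levi subgroup.

\subsection{Proof of Theorem \ref{Thm2}}

Subspaces $C_1,\ldots,C_s$ of a vector space $V$ are transverse, with codimensions adding up to $\dim V$, exactly when $V\rightarrow\bigoplus_kV/C_k$ is bijective. Equivalently, $C_1\times\cdots\times C_s$ is a complement to the diagonal in $V^s$.

We work again in $G^s$, and take $Z$ to be the diagonal of $(G/P)^s$. Choose $t\in\mathfrak h$ on which the simple roots of $L_Q$ take the value $0$ and the other simple roots take the value $1$. Its kernel on $\mathfrak g/\mathfrak p$ is $\mathfrak q/\mathfrak p$, so $\tau=(t,\ldots,t)$ is as in Lemma \ref{split}. Movability of $(w_1,\ldots,w_s)$ provides the required $l=(l_1,\ldots,l_s)$. The lemma then shows that the elements $l_kv_k^{-1}\in L_Q$ make $(u_1,\ldots,u_s)$ movable, and that the elements $l_k\in L_{L_Q\cap P}$ make $(v_1,\ldots,v_s)$ movable. \hfill$\Box$

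\section{Branching Schubert calculus}\label{sec:branching}

Let $Z=\phi(\tilG/\tilP)$, which is the $\tilG$-orbit of $eP$. Its base is $Z_1=\phi_1(\tilG/\tilQ)$. For $g\in\tilG$, the point $gP$ lies in $Q/P$ exactly when $g\in\tilQ$. Hence $Z$ has fiber $Z_2=Z\cap Q/P=\phi_2(\tilQ/\tilP)$.

\subsection{Proof of Theorem \ref{Thm1b}}

Since $\codim X_u=\dim Z_1$, formula \eqref{product} applies to $Z$. Its three integrals are $c_w$, $c_u$ and $c_v$. \hfill$\Box$

\subsection{Proof of Theorem \ref{Thm2b}}

The eigenvalues of $\tau$ on $\tilde{\mathfrak g}/\tilde{\mathfrak q}$ are the numbers $\alpha(\tau)$, where $\alpha$ runs over the negative roots of $\tilG$ which are not roots of $L_{\tilQ}$. By hypothesis these numbers are negative. Hence the kernel of $\tau$ on $TZ=\tilde{\mathfrak g}/\tilde{\mathfrak p}$ lies in $\tilde{\mathfrak q}/\tilde{\mathfrak p}\subseteq T(Q/P)$. As $w$ is movable, Lemma \ref{split} applies for some $l\in L_P$. The element $lv^{-1}\in L_Q$ then makes $u$ movable, and $l\in L_{L_Q\cap P}$ makes $v$ movable. \hfill$\Box$

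\end{document}
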